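\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}

\begin{document}

\title{Arboricity, $h$-Index, and Rotating Adjacency Lists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a simpler proof of the main result of Lin, Soulignac and Szwarcfiter [Arboricity, $h$-Index, and Dynamic Algorithms, arXiv:1005.2211], namely the bounds of their $h$-graph data structure. Their proof keeps every neighborhood sorted by degree. We leave the neighborhoods unsorted and rotate each one by two positions when it changes. A single three-step procedure then serves for both insertions and removals, with all the original bounds. We also prove their theorems on counting subgraphs of four vertices without a system of linear equations.

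\vspace*{3mm} {\bf Keywords:} dynamic graphs, arboricity, $h$-index, round robin, subgraph counting.
\end{abstract}

\section{Introduction}

We give a short construction of the \emph{$h$-graph}, the dynamic data structure of Lin, Soulignac and Szwarcfiter~\cite{LSS}. For each vertex $v$, this structure maintains the set $H(v)$ of neighbors whose degree is at least that of $v$. It is deterministic and uses linear space. It inserts, removes, or lists the triangles of a vertex of degree $d$ in $O(dh)$ worst case time, and it does so for all the vertices in $O(n+\alpha m)$ time. Here $h$ is the $h$-index and $\alpha$ is the arboricity. These bounds are the main result of~\cite{LSS}, and Theorem~\ref{thm:main} states them in full.

As an application, we prove the two counting theorems of~\cite{LSS}. The principal one says that the number of induced copies of any one graph on four vertices yields the numbers of all the others in $O(n+\alpha m)$ time. All the proofs are self-contained.

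The difficulty in maintaining $H(v)$ is that, when the degree of $v$ drops, the neighbors that enter $H(v)$ must be found without traversing the whole neighborhood. The solution in~\cite{LSS}, the only one we know of with these bounds, splits each neighborhood into degree classes and keeps the nonempty classes in a sorted list. Classes have to be created, searched for, merged and destroyed, and their number has to be bounded. An insertion takes two phases, and a removal has to undo both. We use no degree classes. An update inspects the incident edges whose endpoints have comparable degrees, together with the next two edges of each of the two adjacency lists involved. Every other edge gets its turn before the degrees of its endpoints can meet, and this is the whole proof of correctness. If the exact sets $H(v)$ are not needed, deleting one step of the procedure gives constant time updates (Corollary~\ref{cor:constant}).

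Inspecting a few edges per update is a known device. Bernstein and Stein~\cite{BS} use it to maintain an orientation of outdegree $O(\sqrt m)$ in constant worst case time. Antaki, Liu and Solomon~\cite{ALS} obtain this outdegree in a distributed setting from approximate degrees, and round robin estimates of degrees also appear in~\cite{Chekuri,GSSU}. We took the idea from this line of work. What we add is that it suffices to maintain the \emph{exact} sets $H(v)$ within the bounds of~\cite{LSS}. The $h$-index was brought to dynamic algorithms by Eppstein and Spiro~\cite{ES}, and our bound on the total time is the charging argument of Chiba and Nishizeki~\cite{CN}, as adapted to growing graphs in~\cite{LSS}.

For the counting problem, the proof in~\cite{LSS} extends the equations of Kloks, Kratsch and M\"uller~\cite{KKM} to a system of ten equations in eleven unknowns. It is now standard to count non-induced copies and apply inclusion--exclusion~\cite{CDM}. It is also known that degrees and triangle counts determine all the non-induced counts except those of squares and cliques, by formulas derived pattern by pattern~\cite{PSV}; see also~\cite{Ahmed}. We follow this route, and we fix all but two nonadjacent vertices of the pattern as in~\cite{KLL}. Our simplification here is a dichotomy under which one formula covers seven of the ten incomplete patterns, and also most of the local version of the problem.

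Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:bounds} proves the two inequalities behind the time bounds. Section~\ref{sec:structure} contains the data structure and the proof of the main theorem. The counting theorems are in Section~\ref{sec:applications}. References to statements of~\cite{LSS} follow the arXiv version.

\section{Preliminaries}
\label{sec:prelim}

Graphs are simple and undirected, and $G$ has $n$ vertices and $m$ edges. We write $N(v)$ for the set of neighbors of $v$, and $d(v)=|N(v)|$. The \emph{edge-neighborhood} $N'(v)$ is the set of edges of the induced subgraph $G[N(v)]$, and $d'(v)=|N'(v)|$. For an edge $vw$, let $d(vw)=|N(v)\cap N(w)|$. A subscript names the graph when necessary.

The \emph{arboricity} $\alpha(G)$ is the least number of forests that partition $E(G)$. The \emph{$h$-index} $h(G)$ is the largest $h$ for which at least $h$ vertices have degree at least $h$; it cannot increase on passing to a subgraph. Define
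\[
 H(v)=\{w\in N(v) \mid d(v)\le d(w)\},\qquad B(v)=\{w\in N(v)\mid d(v)\le 3d(w)\},
\]
and let $b(v)=|B(v)|$. Note that $H(v)\subseteq B(v)$. The set $B(v)$ is used only in the analysis. Space is measured in words, each holding a pointer or an integer of $O(\log n)$ bits.

\section{The Charging Argument of Chiba and Nishizeki}
\label{sec:bounds}

Our operations pay $O(1+b(v))$ for each vertex $v$ that they process. We bound one such payment by the $h$-index, and their sum by the arboricity.

\begin{lemma}\label{lem:one}
 $b(v)\le 3h(G)$ for every vertex $v$ of $G$.
\end{lemma}
\begin{proof}
 Each of the $b(v)$ vertices of $B(v)$ has degree at least $d(v)/3\ge b(v)/3$. Hence $h(G)\ge\lceil b(v)/3\rceil$.
\end{proof}

\begin{lemma}\label{lem:sum}
 For each $v\in V(G)$ and $1\le k\le d_G(v)$, let $G(v,k)$ be any subgraph of $G$ in which $v$ has degree at least $k$. Then
 \[
  \sum_{v\in V(G)}\ \sum_{k=1}^{d_G(v)} b_{G(v,k)}(v)\le 8\alpha(G)m .
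 \]
\end{lemma}
\begin{proof}
 Split $E(G)$ into $\alpha(G)$ rooted forests, and consider an edge $vw$ in which $v$ is the child. It is counted by at most $d_G(v)$ terms $(v,k)$. It is counted by a term $(w,k)$ only if $k\le 3d_G(v)$. So it contributes at most $4d_G(v)$. Since $v$ is the child in at most $\alpha(G)$ edges, the sum is at most $\sum_v 4\alpha(G)d_G(v)=8\alpha(G)m$.
\end{proof}

We use the lemma in two ways. Taking $G(v,k)=G$ throughout gives
\begin{equation}\label{eq:static}
 \sum_{v\in V(G)}\sum_{w\in N(v)}b(w)=\sum_{w\in V(G)}d(w)b(w)\le 8\alpha(G)m .
\end{equation}
Also, suppose that a changing graph is always a subgraph of $G$, and that we pay its current $b(v)$ at most once for each vertex $v$ and each value of the current degree of $v$. Then we pay at most $8\alpha(G)m$ in total.

With $1$ in place of $3$, the same proof bounds the corresponding sum of the sizes $|H(v)|$ by $4\alpha(G)m$. This contains Lemmas 2 and 3 and Corollaries 4 and 5 of~\cite{LSS}.

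\section{The $h$-Graph with Rotating Lists}
\label{sec:structure}

The record of a vertex $v$ holds $d(v)$ and three doubly linked lists of edges incident to $v$:
\begin{itemize}
 \item a queue $\mathtt{Q}(v)$ with all of these edges, which is the adjacency list of $v$;
 \item a list $\mathtt{H}(v)$, which represents $H(v)$;
 \item a list $\mathtt{C}(v)$, for the edges whose endpoints have comparable degrees.
\end{itemize}
The record of an edge holds its endpoints and its positions in these lists. Applications may attach their own data to either kind of record.

To \emph{refresh} an edge $vw$, take it out of the $\mathtt{H}$ and $\mathtt{C}$ lists of its endpoints, and file it again according to the current degrees. It goes into $\mathtt{H}(v)$ if $d(v)\le d(w)$, and into $\mathtt{H}(w)$ if $d(w)\le d(v)$. It goes into both $\mathtt{C}(v)$ and $\mathtt{C}(w)$ if neither degree exceeds three times the other. A refresh takes $O(1)$ time and does not affect the queues.

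In the following theorem, $h$ is the $h$-index of the current graph (for an update, the larger of the graphs before and after it), and $d$ is the degree of the vertex $v$.

\begin{theorem}[{\cite[Section 4]{LSS}}]\label{thm:main}
 There is a deterministic data structure that stores a graph in $O(n+m)$ space and supports the following operations in the worst case times shown.
 \begin{itemize}
  \item Insert a vertex $v$ with a given neighborhood, or remove a vertex $v$: $O(1+dh)$.
  \item Insert an edge, remove an edge, or test two vertices for adjacency: $O(1+h)$.
  \item Return $H(v)$: $O(1)$.
  \item Return $N'(v)$, or the adjacency lists of $G[N(v)]$: $O(1+dh)$.
 \end{itemize}
 Building a graph $G$ by insertions in any order takes $O(n+\alpha(G)m)$ time, and so does dismantling it by removals in any order. The same bound holds for computing $N'(v)$ and $G[N(v)]$ for all $v$. This may be done in the fixed graph $G$, or just after each $v$ is inserted, or just before each $v$ is removed.
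\end{theorem}

The next three paragraphs prove the theorem. The space bound is clear, as each edge lies in at most six lists.

\paragraph{The update procedure.}
Both the insertion and the removal of an edge $vw$ are done by Algorithm~\ref{alg:update}. We call its execution an \emph{update at} $v$ and at $w$.

\begin{algorithm}\label{alg:update}
 Insertion or removal of an edge $vw$.
 \begin{enumerate}
  \item Adjust $d(v)$ and $d(w)$. For an insertion, append $vw$ to $\mathtt{Q}(v)$ and $\mathtt{Q}(w)$ and refresh it. For a removal, delete $vw$ from all its lists.
  \item Refresh every edge of $\mathtt{C}(v)$ and $\mathtt{C}(w)$, traversing copies of these lists.
  \item For each $x\in\{v,w\}$ with $d(x)>0$, do twice: move the first edge of $\mathtt{Q}(x)$ to the back and refresh it.
 \end{enumerate}
\end{algorithm}

The two lemmas below refer to the state of the structure between updates.

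\begin{lemma}\label{lem:drift}
 If an endpoint $x$ of an edge $e$ had degree $k$ when $e$ was last refreshed, then $k/2<d(x)<3k/2$.
\end{lemma}
\begin{proof}
 At the end of the update that last refreshed $e$, fewer than $k$ edges preceded $e$ in $\mathtt{Q}(x)$. Each later update at $x$ moved two of them to the back without reaching $e$, and no edge was placed ahead of $e$. So there were fewer than $k/2$ such updates, and each changed $d(x)$ by one.
\end{proof}

\begin{lemma}\label{lem:correct}
 An edge $vw$ is in $\mathtt{H}(v)$ if and only if $w\in H(v)$. If it is in $\mathtt{C}(v)$, then $w\in B(v)$.
\end{lemma}
\begin{proof}
 Consider the last refresh of $vw$. If it put $vw$ in the $\mathtt{C}$ lists then, by Step~2, there has been no later update at $v$ or $w$. The degrees are unchanged, so both claims hold. Otherwise $vw$ is in no $\mathtt{C}$ list, and one degree was more than three times the other. By Lemma~\ref{lem:drift}, the larger degree is still above half of its old value, and the smaller is below $3/2$ of its old value. So the two degrees are in the same strict order as before, and $vw$ is still filed correctly.
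\end{proof}

Thus $H(v)$ is returned by a pointer to $\mathtt{H}(v)$, and both $\mathtt{H}(v)$ and $\mathtt{C}(v)$ have at most $b(v)$ elements.

\paragraph{Adjacency queries, insertions and removals.}
Every edge $vw$ lies in $\mathtt{H}(v)$ or in $\mathtt{H}(w)$. Traversing these two lists therefore tests adjacency, and finds the record of an edge to be removed, in $O(1+b(v)+b(w))$ time. Algorithm~\ref{alg:update} obeys the same bound, with $b$ evaluated before the update. By Lemma~\ref{lem:one}, this is $O(1+h)$. A vertex is inserted or removed by $d$ edge updates and $O(1)$ further work, hence in $O(1+dh)$ time.

While $G$ is being built or dismantled, the successive updates at a vertex find it with different degrees. By Lemma~\ref{lem:sum}, the total time is $O(n+\alpha(G)m)$.

\paragraph{Edge-neighborhoods.}
To compute $N'(v)$, mark the vertices of $N(v)$ and traverse $\mathtt{H}(w)$ for each $w\in N(v)$. Report each edge with two marked endpoints, flagging it so that it is reported only once, and then erase the marks and flags. No edge of $N'(v)$ is missed, because every edge lies in the $\mathtt{H}$ list of one of its endpoints. The adjacency lists of $G[N(v)]$ are read off from $N(v)$ and $N'(v)$. The time is
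\[
 O\Bigl(1+d(v)+\sum_{w\in N(v)}b(w)\Bigr),
\]
which is $O(1+dh)$ by Lemma~\ref{lem:one}. Over all the vertices of a fixed graph $G$, it adds up to $O(n+\alpha(G)m)$ by~(\ref{eq:static}). If instead each query accompanies the insertion or removal of $v$, then the successive queries that pay $b(w)$ find $w$ with different degrees, and Lemma~\ref{lem:sum} gives the same total. This completes the proof of Theorem~\ref{thm:main}.\qed

\paragraph{Constant time updates.}
Step~2 serves only to keep the sets $H(v)$ exact.

\begin{corollary}\label{cor:constant}
 Omit Step~2 and the $\mathtt{C}$ lists. Then inserting a new edge, or removing an edge given by its record, takes $O(1)$ worst case time, and inserting or removing a vertex takes $O(1+d)$. All the bounds of Theorem~\ref{thm:main} remain valid, except the one for returning $H(v)$.
\end{corollary}
\begin{proof}
 Steps 1 and 3 take $O(1)$ time, and Lemma~\ref{lem:drift} does not use Step~2. If $vw\in\mathtt{H}(v)$, then $v$ and $w$ had degrees $k\le l$ at the last refresh, so $d(v)<3k/2\le 3l/2<3d(w)$. Thus $|\mathtt{H}(v)|\le b(v)$, and every edge still lies in the $\mathtt{H}$ list of an endpoint. The other operations use nothing else about these lists.
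\end{proof}

\section{Applications}
\label{sec:applications}

We treat the two counting theorems of~\cite{LSS}. The recognition algorithms that~\cite{LSS} builds on the $h$-graph are not revisited.

\subsection{Counting the Subgraphs on Four Vertices}

This subsection needs nothing dynamic. In a fixed graph all the sets $H(v)$ can be built directly in $O(n+m)$ time, and only inequality~(\ref{eq:static}) and the traversal for $N'$ are used.

\begin{theorem}[{\cite[Theorem 9]{LSS}}]\label{thm:count}
 Suppose that the induced copies in $G$ of some graph $\tilde H$ on four vertices can be counted in $O(t(G))$ time. Then the induced copies of every graph on four vertices can be counted in $O(n+\alpha(G)m+t(G))$ time.
\end{theorem}
\begin{proof}
 Identify a graph $F$ on $\{1,2,3,4\}$ with its edge set. Let $s(F)$ count the injections $\varphi\colon\{1,2,3,4\}\to V(G)$ that map edges to edges, and let $i(F)$ count those that also map non-edges to non-edges. Thus $i(F)$ is $|\mathrm{Aut}(F)|$ times the number of induced copies of $F$. By inclusion--exclusion,
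 \begin{equation}\label{eq:ie}
  i(F)=\sum_{F\subseteq F'\subseteq K_4}(-1)^{|F'\setminus F|}\,s(F').
 \end{equation}
 The coefficient of $s(K_4)$ is $\pm1$ for every $F$. It therefore suffices to compute $s(F)$ for all $F\ne K_4$ in $O(n+\alpha(G)m)$ time. Indeed, (\ref{eq:ie}) for $\tilde H$ then gives $s(K_4)$, after which (\ref{eq:ie}) gives every $i(F)$.

 \emph{Case 1: $F$ contains some pair but not the complementary pair.} Say $12\in F$ and $34\notin F$, and fix adjacent vertices $v=\varphi(1)$ and $w=\varphi(2)$. Then $\varphi(3)$ and $\varphi(4)$ are arbitrary distinct elements of sets $X$ and $Y$, respectively. According to $F$, each of $X$, $Y$ and $X\cap Y$ is one of
 \[
  V(G)\setminus\{v,w\},\qquad N(v)\setminus\{w\},\qquad N(w)\setminus\{v\},\qquad N(v)\cap N(w),
 \]
 whose sizes are $n-2$, $d(v)-1$, $d(w)-1$ and $d(vw)$. Hence
 \begin{equation}\label{eq:edge}
  s(F)=\sum_{v\in V(G)}\sum_{w\in N(v)}\bigl(|X||Y|-|X\cap Y|\bigr).
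 \end{equation}
 All the values $d(vw)$ are found by counting the occurrences of each edge in the sets $N'(z)$.

 \emph{Case 2: $F$ is a union of perfect matchings.} As $F\ne K_4$, it uses at most two of the three. If it uses none, $s(F)=n(n-1)(n-2)(n-3)$. If it uses one, $s(F)=4\sum_{vw\in E(G)}(m-d(v)-d(w)+1)$. If it uses two, $s(F)$ is eight times the number of $4$-cycles, which we count as in~\cite{CN,BH}. Order the vertices by degree, breaking ties arbitrarily. For $z<x$, let $p(z,x)$ be the number of common neighbors $w$ of $z$ and $x$ with $w<x$. A $4$-cycle has a unique largest vertex $x$ and a unique vertex $z$ opposite to it, so there are $\sum_{z<x}\binom{p(z,x)}{2}$ such cycles. For fixed $z$, one traversal of the sets $H(w)$, $w\in N(z)$, with a counter on each vertex, finds all the nonzero values $p(z,x)$; a second traversal clears the counters.

 In both cases the time is $O(n+\alpha(G)m)$, by~(\ref{eq:static}).
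\end{proof}

\subsection{Counting the Subgraphs of a Vertex}

A \emph{diamond} is $K_4$ minus an edge, a \emph{paw} is a triangle with a pendant edge, and a \emph{claw} is $K_{1,3}$.

\begin{theorem}[{\cite[Theorem 10]{LSS}}]\label{thm:local}
 There is a data structure using $O(n+m)$ space that inserts or removes a vertex $v$ in $O(1+d(v)h(G))$ time, and builds $G$ vertex by vertex in $O(n+\alpha(G)m)$ time. Given the number $k(v)$ of $K_4$'s containing $v$, it counts in $O(1+d(v)h(G))$ time the induced diamonds, paws and claws containing $v$, separately for each degree that $v$ can have in them. Given $k(v)$ for all $v$, the induced diamonds, paws and claws of $G$ can be counted in $O(n+\alpha(G)m)$ time.
\end{theorem}
\begin{proof}
 In the structure of Theorem~\ref{thm:main}, store $d(wz)$ with each edge and $d'(w)$ with each vertex. These counters count triangles. When $v$ is inserted or removed, each $wz\in N'(v)$ changes by one the six counters of the triangle $vwz$, so the update bounds are unaffected.

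 Define $s_v$ and $i_v$ like $s$ and $i$, but requiring $\varphi(1)=v$. They also satisfy~(\ref{eq:ie}), and $s_v(K_4)=6k(v)$. In each of the three patterns, vertices of equal degree are equivalent under automorphisms. So each required count is some $i_v(F)$ divided by the number of automorphisms of $F$ that fix $1$.

 Each of the three patterns has a vertex adjacent to all the others, and hence so does each $F'$ in~(\ref{eq:ie}). Let $F'\ne K_4$ be such a graph. If $\{2,3,4\}$ is not a triangle of $F'$, say $34\notin F'$, then that vertex is $1$ or $2$. Thus $12\in F'$, and $s_v(F')$ is the inner sum of~(\ref{eq:edge}). Otherwise, vertex $1$ has one or two neighbors in this triangle, and $s_v(F')$ is, respectively,
 \[
  2\sum_{w\in N(v)}\bigl(d'(w)-d(vw)\bigr)\qquad\text{or}\qquad 2\sum_{wz\in N'(v)}\bigl(d(wz)-1\bigr).
 \]
 Each of these sums takes $O(1+d(v)h(G))$ time. The last assertion follows from Theorem~\ref{thm:count}, since $G$ has $\frac14\sum_v k(v)$ copies of $K_4$.
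\end{proof}

\end{document}
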